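\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\tr}{{\rm tr}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\Sch}{{\rm Sch}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Minimax versions of arbitrary covariance estimators\\ in the array normal model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The best triangular-equivariant estimator of a separable covariance matrix is minimax under multiway Stein's loss, but its risk is constant, so it gains nothing from structure in the covariance. Nonlinear shrinkage, thresholding and penalized likelihood can gain a great deal, but are not known to be minimax. We show that in high dimensions both properties can be had at once. From any estimator whatever, we construct a second one whose finite-sample risk is strictly below the minimax risk at every parameter value. Its risk is also at most $1+o(1)$ times that of the first, plus a superpolynomially small term, except at covariances that are extremely close to singular. The result applies to a single three-way array with growing dimensions. It is also new for the multivariate normal model, where it gives an exactly minimax estimator that attains the optimal limiting loss of Ledoit and Wolf.
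\end{abstract}

\section{Introduction}

Measurements indexed by several factors, such as variables recorded on a set of units over time, form a multiway array. An unstructured covariance matrix for such an array typically has many more entries than there are data. The usual remedy is the array normal model \citep{akdemir,hoff}, in which a sample of $n$ arrays of size $p_1\times\cdots\times p_K$ is distributed as
\begin{equation}\label{eq:model}
X\sim N_{p_1\times\cdots\times p_K\times n}\bigl(0,\ \sigma^2 I_n\otimes\Sigma_K\otimes\cdots\otimes\Sigma_1\bigr).
\end{equation}
For $K=1$ this is the multivariate normal model.

One line of work on estimating the covariance asks for exact guarantees. \citet{james} found a minimax estimator for $K=1$, and minimax improvements were given by \citet{takemura}, \citet{dey} and \citet{perron}. For general $K$, \citet{gerard} obtained the uniformly minimum risk equivariant estimator (UMREE) under a triangular group and showed that it is minimax. They also averaged it over rotations, and their simulations showed a modest further gain. Later work on (\ref{eq:model}) has concentrated on the maximum likelihood estimator (MLE): its existence \citep{derksen}, its efficiency \citep{mccormack}, and its error up to constant factors \citep{franks,he}.

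A second line of work asks for large gains at plausible covariances. It includes the eigenvalue shrinkers of \citet{stein} and \citet{haff}, the reference prior of \citet{yang}, the asymptotically optimal shrinkage of \citet{ledoit}, and estimators that exploit sparsity \citep{levina,zhou}. Their risks can be smaller than the minimax risk by an unbounded factor. We know of no proof that any of them is minimax. The two lines thus leave open how much has to be given up in return for exact minimaxity.

In this article we show that, in high dimensions, asymptotically nothing has to be given up. Every estimator has a version that strictly dominates the UMREE and has nearly the same risk as the original, or a smaller one. We assume no smoothness, equivariance or accuracy of the original estimator. It is run once, on a slightly perturbed copy of the data. The perturbation is too small to change the distribution of the data appreciably, yet knowing it allows us to estimate the realized loss. We keep the output if it appears to beat the UMREE. The rare mistakes of this comparison are paid for by a small, exact improvement on the UMREE.

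Several ingredients have precedents. Doing well at chosen points subject to a bound on the maximum risk was studied by \citet{hodges} and \citet{bickel}, and \citet{george} obtained minimax estimators of a normal mean that shrink toward several targets. Estimating risk with added noise goes back at least to \citet{breiman}; see also \citet{oliveira}. \citet{trippe} leave a default estimate when a confidence bound favors an alternative, which does not in itself give domination. That random perturbations can be undetectable in high dimensions is a basic fact of minimax testing \citep{ingster}. Our exact improvement uses Takemura's idea of averaging over coordinate systems, and our analysis of the UMREE uses bounds on the MLE due to \citet{he}.

Section \ref{sec:main} states the main result. Section \ref{sec:umree} approximates the UMREE in high dimensions and improves on it by a quantified amount. Section \ref{sec:construct} constructs the minimax version of a given estimator, and Section \ref{sec:discuss} discusses what remains open. The proofs are in an appendix.

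\section{Minimax estimation in the array normal model}\label{sec:main}

\subsection{The loss and the UMREE}

Order the modes so that $p_1\ge\cdots\ge p_K\ge2$, and put $p_2=1$ if $K=1$. Let
\[
p=\prod_kp_k,\qquad N=np,\qquad \nu_k=N/p_k,\qquad d=p_1,\qquad \gamma=d^2/N .
\]
For a square matrix $A$, let $\tau(A)$ be its trace divided by its dimension. We write $\|A\|$ and $\|A\|_F$ for the operator and Frobenius norms, and $\|A\|_2^2=\tau(A^TA)$. The mode-$k$ matricization $X_{(k)}$ is $p_k\times\nu_k$, and ``$\times$'' denotes the Tucker product.

We take $|\Sigma_k|=1$, write $\Sigma=(\sigma^2,\Sigma_1,\ldots,\Sigma_K)$, and let $\Psi_k$ be the lower triangular Cholesky factor of $\Sigma_k$. Then $X=\sigma Z\times\{\Psi_1,\ldots,\Psi_K,I_n\}$ with $Z$ standard normal. The lists $\theta=(\sigma,\Psi_1,\ldots,\Psi_K)$ form a group $\mathcal G$ under componentwise multiplication, and we abbreviate the last identity to $X=\theta Z$.

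It is convenient to record $\Sigma$ through the matrices $\Lambda_k=\sigma^2\Sigma_k$. An estimate is a list $\delta=(\delta_1,\ldots,\delta_K)$ of positive definite matrices for which $|\delta_k|^{1/p_k}$ does not depend on $k$. With $h(x)=x-1-\log x$, the multiway Stein's loss of \citet{gerard} is
\[
L(\Sigma,\delta)=p\,\ell(\delta),\qquad \ell(\delta)=\sum_{k=1}^K\tau\bigl\{h(\Lambda_k^{-1/2}\delta_k\Lambda_k^{-1/2})\bigr\}.
\]
For $K=1$ it is Stein's loss. The risk is denoted by $R(\Sigma,\delta)$.

Throughout, the posterior is the one for the right Haar prior on $\mathcal G$. Let $D_k$ be the diagonal matrix with entries $m_{kj}=\nu_k+p_k+1-2j$. We use two results from Sections 2--4 of \citet{gerard}.
\begin{itemize}
\item[(U1)] Let $\mathcal E_k=\Ex[\Lambda_k^{-1}|X]^{-1}$, and let $\hat\sigma^2$ be the harmonic mean of the numbers $|\mathcal E_k|^{1/p_k}$. When these exist, the UMREE under $\mathcal G$ is $\delta^0_k=\hat\sigma^2\mathcal E_k/|\mathcal E_k|^{1/p_k}$. Its constant risk $R_*$ is the minimax risk.
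\item[(U2)] Let $\Omega=I_n\otimes\bigotimes_{j\ne k}\Sigma_j^{-1}$, and let $\Phi$ be the Cholesky factor of $X_{(k)}\Omega X_{(k)}^T$. Given $\Omega$ and $X$, the matrix $\Lambda_k^{-1}$ is distributed as $\Phi^{-T}V^TV\Phi^{-1}$, where $V$ is the Cholesky factor of a Wishart$_{p_k}(\nu_k,I)$ matrix. Its conditional mean is $\Phi^{-T}D_k\Phi^{-1}$.
\end{itemize}

\subsection{The main result}

Fix $K$ and $c\in(0,1/2)$. We assume that
\begin{equation}\label{eq:dims}
\max\{(1+c)p_1^2,\ p_1^{1+c}p_2\}\ \le\ N\ \le\ p_1^{1/c}.
\end{equation}
For $K=1$, the lower bound is just $n\ge(1+c)p$. For $K\ge3$ it allows $n=1$, for example when the dimensions are comparable.

For a positive definite $d\times d$ matrix $A$, let $\Sch(A)$ be the $2\times2$ covariance matrix of the last two coordinates given the others. Define $\alpha(\Sigma)>0$ by
\[
\alpha(\Sigma)^2=\frac{|\Sch(\Lambda_1)|}{\Sch(\Lambda_1)_{11}\Sch(\Lambda_1)_{22}},
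\]
which is one minus a squared partial correlation. The map $\Sch$ is increasing and homogeneous. Hence, for any two parameter values,
\begin{equation}\label{eq:alpha}
\alpha(\Sigma')\le{\rm cond}(\Lambda_1^{-1/2}\Lambda_1'\Lambda_1^{-1/2})\,\alpha(\Sigma),
\end{equation}
where cond is the condition number. In particular $\alpha(\Sigma)\ge1/{\rm cond}(\Sigma_1)$.

\begin{theorem}\label{thm:main}
There are positive constants $a$, $C$ and $d_0$, depending only on $K$ and $c$, such that the following holds under (\ref{eq:dims}) when $d\ge d_0$. The minimax risk satisfies $d^2/(Cn)\le R_*\le Cd^2/n$, and for every estimator $\delta$ there is an estimator $\delta^*$ with these properties.
\begin{itemize}
\item[(a)] $R(\Sigma,\delta^*)<R_*$ for every $\Sigma$. Thus $\delta^*$ is minimax and dominates the UMREE.
\item[(b)] For every $\Sigma$ with $\alpha(\Sigma)\ge\exp(-d^a)$,
\[
R(\Sigma,\delta^*)\le(1+d^{-a})\,\Ex\bigl[\min\{L(\Sigma,\delta(X)),\,CR_*\}\bigr]+\exp(-d^a).
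\]
\end{itemize}
\end{theorem}

Part (a) has no error term. The expectation in part (b) is at most $R(\Sigma,\delta)$, so the bound is multiplicative, and it remains informative when $\delta$ has a much smaller risk than the UMREE. For example, let $K=1$ and let $\delta$ be the diagonal of $XX^T/n$. Then $\delta^*$ is a minimax estimator with risk $O(p/n)$ at every diagonal covariance, whereas $R_*$ is of order $p^2/n$. In the same way, risk bounds for banded, thresholded or penalized estimators carry over to minimax estimators. Because the loss is truncated in (b), bounds that hold with high probability can be used as well.

\begin{corollary}\label{cor:orth}
If $\delta$ is equivariant under orthogonal transformations of the modes, then $\delta^*$ can be chosen equivariant too, with (b) holding whenever ${\rm cond}(\Sigma_1)\le\exp(d^a)$.
\end{corollary}

\begin{corollary}\label{cor:lw}
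Let $K=1$ and $p/n\to y\in(0,1)$. For any sequence of estimators $\delta$ there is a sequence $\delta^*$, minimax for all large $p$, such that $\limsup R(\Sigma,\delta^*)/p\le\lambda$ along every sequence of covariances with bounded condition number for which $L(\Sigma,\delta)/p\to\lambda$ in probability.
\end{corollary}

In this regime \citet{ledoit} construct an orthogonally equivariant estimator whose normalized loss converges, under their assumptions on the spectrum of $\Sigma$, to the smallest limit attainable in their class of nonlinear shrinkage rules. By the two corollaries, that limit is also attained by an orthogonally equivariant estimator that is exactly minimax.

\section{The UMREE in high dimensions}\label{sec:umree}

From now on (\ref{eq:dims}) holds, $d$ is large, and $b=c/20$. The letter $C$ denotes a constant depending only on $K$, $c$ and the order of any moment being taken. An event has \emph{overwhelming probability} if it fails with probability at most $C\exp(-d^{b/4}/C)$. Note that $\gamma<1$ and $\nu_k/C\le m_{kj}\le2\nu_k$.

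\subsection{An approximation}

Let $B_k$ be the Cholesky factor of $\delta^0_k(X)$, and put $E_k=(\sigma\Psi_k)^{-1}B_k$. By equivariance, $E_k$ is a function of $Z$ alone. Let $V_k$ be the Cholesky factor of $S_k=Z_{(k)}Z_{(k)}^T$, and put $J_k=V_kD_k^{-1/2}$. If the other modes were known, $J_k$ would be the standardized Cholesky factor of the James--Stein estimator. To account for the common determinant, define
\[
\omega=\prod_{j=1}^d\Bigl(\frac{\nu_1-j+1}{m_{1j}}\Bigr)^{1/d},\qquad
\kappa_1=\frac{K}{(K-1)\omega+1},\qquad \kappa_k=\omega\kappa_1\quad(k\ge2).
\]
We have $\omega\in[1/2,1]$ and $|\kappa_k-1|\le C\gamma$.

\begin{proposition}\label{prop:approx}
The UMREE exists almost surely, and $\Ex\|E_k^{\pm1}\|^q\le C$ for each fixed $q$. With overwhelming probability, for every $k$,
\[
\|E_k^{\pm1}\|\le C\qquad\text{and}\qquad\|E_k-\sqrt{\kappa_k}\,J_k\|_2\le Cd^{-b}\sqrt\gamma .
\]
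\end{proposition}

\subsection{A strict improvement}

An arithmetic mean of estimates need not satisfy the determinant constraint, so we rescale it.

\begin{definition}
The \emph{normalized average} of a random estimate $\delta$ is the estimate with components $e^{-g_k}\Ex\delta_k$, where $g_k=\tau(\log\Ex\delta_k)-\Ex\,\tau(\log\delta_k)$.
\end{definition}

By concavity $g_k\ge0$. The normalized average satisfies the constraint, and its loss $\ell$ equals
\begin{equation}\label{eq:average}
\Ex\,\ell(\delta)-\sum_k(1-e^{-g_k})\,\tau(\Lambda_k^{-1}\Ex\delta_k).
\end{equation}
In particular, a randomized estimator of finite risk can be replaced by a nonrandomized one that is at least as good.

Let $O$ rotate the last two coordinates of the first mode through a right angle. Let $\delta^1$ be the estimator obtained by applying $O$ to the data, computing the UMREE and rotating back. It has risk $R_*$. Let $\delta^+$ be the normalized average of $\delta^0$ and $\delta^1$ with equal weights.

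\begin{proposition}\label{prop:margin}
For every $\Sigma$, $R(\Sigma,\delta^+)\le R_*-d^{-C}\alpha(\Sigma)^2$.
\end{proposition}

\section{Construction of the minimax version}\label{sec:construct}

\subsection{Perturbing the data}

Let $G_1,\ldots,G_K$ be independent strictly lower triangular matrices with independent standard normal entries below the diagonal. Put
\begin{equation}\label{eq:perturb}
t_k=\frac{d^{b/2}}{\nu_kd^2},\qquad U_k=I+\sqrt{t_k}\,G_k,\qquad
X'=X\times\{B_1U_1^{-1}B_1^{-1},\ldots,B_KU_K^{-1}B_K^{-1},I_n\}.
\end{equation}
Let $X^{[k]}$ be the array in which only mode $k$ is perturbed, and write $X'=\theta Z'$ and $X^{[k]}=\theta Z^{[k]}$. By equivariance, perturbing mode $k$ replaces $B_k$ by $B_k'=B_kU_k^{-1}$ and leaves the other $B_j$ unchanged. The $K$ perturbations can therefore be applied one after another, in any order.

Let $\Pi$ be the projection of a matrix onto its strictly lower triangular part. Define the following functions of $Z$:
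\[
P_k=E_k^TE_k,\qquad Q_k=E_k^{-1}S_kE_k^{-T},\qquad \beta_k=\Pi(P_kQ_k),\qquad M_k:G\mapsto\Pi(P_kGQ_k).
\]
Here $M_k$ is a positive definite operator on strictly lower triangular matrices. Its norm is at most $\|P_k\|\|Q_k\|$, and its trace is $\sum_{i>j}(P_k)_{ii}(Q_k)_{jj}$. Call $Z$ \emph{regular} with constant $C_0$ if $\|P_1-I\|_2\ge\sqrt\gamma/C_0$ and, for every $k$,
\begin{gather}
\|P_k^{\pm1}\|\le C_0,\qquad\|Q_k\|\le C_0\nu_k,\qquad\|P_k-I\|_2\le C_0\sqrt\gamma,\label{eq:r1}\\
\|\diag(P_k)-\kappa_kI\|_2+\|Q_k-D_k/\kappa_k\|_2/\nu_k\le C_0d^{-b}\sqrt\gamma,\label{eq:r2}\\
\bigl|\,\|\beta_k\|_F^2-\tr M_k\bigr|\le C_0d^{-b}\nu_kd^2.\label{eq:r3}
\end{gather}
Since $\beta_k=\Pi\{(P_k-I)Q_k+Q_k-D_k/\kappa_k\}$ and $\nu_kp_k\gamma=d^2$, regularity implies
\begin{equation}\label{eq:beta}
\|\beta_k\|_F\le C\nu_k\sqrt{p_k\gamma}=Cd\sqrt{\nu_k}.
\end{equation}

\begin{lemma}\label{lem:regular}
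There is a constant $C_0$ such that, with overwhelming probability, $Z$ and all the $Z^{[k]}$ are regular and $\|P_k(Z^{[k]})-P_k(Z)\|\le C\sqrt{\gamma/d}$.
\end{lemma}

The next lemma says that $G_k$ is a noisy measurement of $\beta_k$, and that $X'$ is nevertheless distributed almost like $X$.

\begin{lemma}\label{lem:perturb}
\begin{itemize}
\item[(a)] Given $X^{[k]}$ and $(G_j)_{j\ne k}$, the matrix $G_k$ is normal with covariance operator $(I+t_kM_k)^{-1}$ and mean $-\sqrt{t_k}\,(I+t_kM_k)^{-1}\beta_k$, where $M_k$ and $\beta_k$ are evaluated at $Z^{[k]}$.
\item[(b)] For every measurable $f$ with values in $[0,1]$,
\[
\Ex f(X')\le(1+Cd^{-b/2})\,\Ex f(X)+C\exp(-d^{b/4}/C).
\]
\end{itemize}
\end{lemma}

\subsection{The estimator}

To \emph{clip} a positive definite matrix, replace each eigenvalue by the nearest point of $[\lambda/C_0,\lambda C_0]$, choosing $\lambda$ so that the determinant is unchanged. Such a $\lambda$ exists by continuity. Let $w=\exp(-d^{b/8})$, and let $C_1$ be a large constant. Given $\delta$, define a randomized estimator $\tilde\delta$ as follows.
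\begin{enumerate}
\item Generate $X'$ by (\ref{eq:perturb}) and compute $\delta(X')$.
\item Let $A_k$ be the clipped version of $B_k'^{-1}\delta_k(X')B_k'^{-T}$. The \emph{candidate} is $\bar\delta_k=B_k'A_kB_k'^T$.
\item Compute
\[
T=\sum_{k=1}^K\Bigl\{\kappa_k\tau(A_k-I)-\tau(\log A_k)-\frac{2\kappa_k}{p_k\sqrt{t_k}}\sum_{i>j}\frac{(A_k)_{ij}(G_k)_{ij}}{m_{kj}}\Bigr\}.
\]
\item \emph{Accept} the candidate if
\begin{equation}\label{eq:accept}
\max_k\|\log A_k\|_2\le C_1\sqrt\gamma,\qquad T\le-d^{-b/16}\gamma,\qquad\alpha(\delta^0(X'))\ge w.
\end{equation}
Set $\tilde\delta=\bar\delta$ if it is accepted, and $\tilde\delta=\delta^0(X)$ otherwise.
\end{enumerate}
The statistic $T$ estimates the difference between the losses of the candidate and the UMREE.

\begin{proposition}\label{prop:test}
Let $a=b/20$. For a suitable $C_1$, and for every $\delta$ and $\Sigma$, there is an event of overwhelming probability on which
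\begin{itemize}
\item[(a)] $\ell(\tilde\delta)\le\ell(\delta^0(X))$, and
\item[(b)] if $\alpha(\Sigma)\ge\exp(-d^a)$, then $\ell(\tilde\delta)\le(1+Cd^{-b/16})\min\{\ell(\delta(X')),C\gamma\}$.
\end{itemize}
\end{proposition}

Finally, use $\tilde\delta$ with probability $1-w$ and $\delta^+$ with probability $w$. The estimator $\delta^*$ of Theorem \ref{thm:main} is the normalized average of this rule over its auxiliary randomness. The third condition in (\ref{eq:accept}) is what makes the domination exact. The gain in Proposition \ref{prop:margin} vanishes as $\alpha(\Sigma)\to0$, and this condition makes the cost of a wrong acceptance vanish at least as fast.

\section{Discussion}\label{sec:discuss}

Under (\ref{eq:dims}), requiring exact minimaxity places asymptotically no restriction on the risk functions that can be achieved, outside a set of nearly singular covariances. One may therefore design an estimator for whatever structure is expected and make it minimax afterwards. The randomized rule needs one run of that estimator and the UMREE, which has a closed form when $K=1$.

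The result has three limitations. First, we have not optimized or computed $a$ and $d_0$, and we make no claim about performance in moderate dimensions. Second, the exact inequality concerns the exact UMREE, so for $K\ge2$ a Gibbs sampler would implement it only approximately. Third, condition (\ref{eq:dims}) excludes a bounded number of matrices with two comparable dimensions. In that case the error in one mode affects the other at first order, and we do not expect Proposition \ref{prop:approx} to hold. We do not know whether Theorem \ref{thm:main} remains true there.

\appendix
\section{Proofs}

\subsection{Preliminaries}\label{app:prelim}

Let $\mu_l$ and $\mu_r=\Delta\mu_l$ be left and right Haar measure on $\mathcal G$, where $\Delta(\theta)=\prod_{k,i}(\Psi_k)_{ii}^{2i-p_k-1}$. Let $f_\theta$ be the density of $X$, and put $\chi(\theta)=\sigma^N$. Suppose that $s$ is a measurable equivariant map from an invariant set $\mathcal U$ of arrays into $\mathcal G$, and put $Y=s(X)^{-1}X$. Lebesgue measure is relatively invariant with multiplier $\chi$. By uniqueness of Haar measure, on $\mathcal U$ it factorizes as
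\begin{equation}\label{eq:factor}
\chi(s)\,\mu_l(ds)\,\lambda(dY)
\end{equation}
for some measure $\lambda$; see \citet{eaton}. So given $Y$, the density of $s(Z)$ with respect to $\mu_l$ is proportional to $f_I(gY)\chi(g)$. Substituting $g=\theta^{-1}s(Z)$ in the posterior gives the following standard fact.
\begin{itemize}
\item[(H)] The posterior is proper almost everywhere on $\mathcal U$. If the data are $Z$ and $\theta$ is drawn from the posterior, then on $\{Z\in\mathcal U\}$ the elements $\theta^{-1}s(Z)$ and $s(Z)$ have the same distribution.
\end{itemize}

We use standard bounds for Gaussian matrices, quadratic forms and nets, together with the Gaussian isoperimetric inequality \citep{vershynin}. By Bartlett's decomposition, the entries of $V_k$ are independent, standard normal below the diagonal, with $(V_k)_{jj}^2\sim\chi^2_{\nu_k-j+1}$. Hence $(V_k^TV_k)_{jj}\sim\chi^2_{m_{kj}}$. Since $1/\nu_k\le\gamma/d$, with overwhelming probability
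\begin{equation}\label{eq:gauss}
\begin{gathered}
\|(S_k/\nu_k)^{\pm1}\|\le C,\qquad\|J_k-I\|\le C\sqrt{dp_k/N},\\
\Bigl|\frac{(V_k)_{jj}^2}{\nu_k-j+1}-1\Bigr|+\Bigl|\frac{(V_k^TV_k)_{jj}}{m_{kj}}-1\Bigr|\le Cd^{-1/4}\sqrt\gamma
\end{gathered}
\end{equation}
for all $k$ and $j$. Also $\Ex\|(S_k/\nu_k)^{\pm1}\|^q\le C$; for the inverse see \citet[Proposition 10.4]{halko}. Finally, the derivative of the Cholesky factor $\Phi$ of $S$ is $\Phi$ times the lower triangular part of $\Phi^{-1}(dS)\Phi^{-T}$, with the diagonal halved. So on matrices with spectrum in $[1/C,C]$, the Cholesky factor is Lipschitz for $\|\cdot\|_2$ with a constant independent of the dimension.

\subsection{Contraction of the posterior}

Put $r(\theta)=|\log\sigma^2|+\sum_k\|\log\Sigma_k\|$. Then $r(\theta^{-1})=r(\theta)$ and $r(\theta\theta')\le r(\theta)+r(\theta')$. The next lemma does not assume (\ref{eq:dims}).

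\begin{lemma}\label{lem:contract}
Let $K\ge2$ and fix $q\ge1$. Suppose that $x\ge\log N$, $N\ge x^{10}d^2$, and $x$ is large enough in terms of $K$ and $q$. Then the posterior given $Z$ is almost surely proper, and a draw $\theta$ from it satisfies
\[
\Ex\bigl[e^{qr(\theta)}1\{r(\theta)>Cx\sqrt\gamma\}\bigr]\le e^{-x^2/4}.
\]
\end{lemma}

\begin{proof}
\emph{Distant parameters.} Let $r_1(\theta)=|\log\sigma^2|+\sum_k\tau(|\log\Sigma_k|)$, so that $r\le d\,r_1$. Let $\mathcal O$ be the set of $g\in\mathcal G$ with $\chi(g)\le e$ whose full covariance matrix is at least $I$. Then $f_{\theta g}\ge f_\theta/e$ for $g\in\mathcal O$ and all $\theta$. Therefore
\[
\int f_\theta\,d\mu_r\ \ge\ e^{-1}\mu_r(\mathcal O)\max\{f_I,\ \Delta(\theta')f_{\theta'}\}\qquad\text{for every }\theta'.
\]
When the posterior is proper, its density with respect to $\mu_l$ is thus at most
\begin{equation}\label{eq:postbound}
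e\,\mu_r(\mathcal O)^{-1}\{\Delta(\theta)f_\theta(Z)/f_I(Z)\}^{1/2}.
\end{equation}

We bound each factor. The logarithms of the $(\Psi_k)_{ii}^2$ are majorized by the eigenvalues $v_{ki}$ of $\log\Sigma_k$, so $|\log\Delta|\le d^2r_1$. In the coordinates $v_0=\log\sigma^2$ and $v_{ki}$, normalize $\mu_l$ to have density
\[
\prod_k\prod_{i<j}\sinh(|v_{ki}-v_{kj}|/2)\le\exp(d^2r_1).
\]
The set $\mathcal O$ contains all points with $|v_{ki}|\le1/(KN)$ and $1/N\le v_0\le2/N$. Restricting to those whose eigenvalues are separated by $1/(CdN)$ gives $\mu_r(\mathcal O)\ge\exp(-Cd^2\log N)$. Next,
\[
\Ex\{f_\theta(Z)/f_I(Z)\}^{1/2}=\prod_v\cosh(v/2)^{-n/2},
\]
where $v$ runs over the $p$ sums $v_0+\sum_kv_{ki_k}$. Each $\log\Sigma_k$ is traceless, so by Jensen's inequality the mean of $|v|$ is at least $|v_0|$ and at least $\tau(|\log\Sigma_k|)-|v_0|$. It is therefore at least $r_1/(2K+1)$. By convexity of $\log\cosh$, the product is at most $\exp(-Nr_1/C)$ when $r_1\ge1$.

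These bounds show that $\int f_\theta^{1/2}(1+\Delta)\,d\mu_l$ is finite almost surely. Since $f_{\theta g}\ge f_\theta/e$ on $\mathcal O$, it follows that $\sup_\theta f_\theta$ is finite, and hence that the posterior is proper. Integrating (\ref{eq:postbound}) and using $d^2\log N\le Nx^{-9}$, we obtain
\begin{equation}\label{eq:far}
\Ex[e^{qr}1\{r_1>1\}]\le e^{-N/C}.
\end{equation}

\emph{The MLE.} Let $H=(h_0,H_1,\ldots,H_K)$, with $h_0$ real and each $H_k$ traceless but not necessarily symmetric. Put $|H|^2=h_0^2+\sum_k\|H_k\|_2^2$. Let $\mathbf H$ be the operator on arrays equal to $h_0$ plus the sum over $k$ of multiplication by $H_k$ along mode $k$, so that $\|\mathbf H\|\le C\sqrt d\,|H|$. We write $|Z|$ for the Euclidean norm of an array.

The factorwise Thompson bound and the orbit Gram bound of \citet[Sections 2.3 and 3]{he} give the following. If $N/d^2$ is large enough, there is a set $\mathcal A$ of probability at least $1/2$ on which the MLE $\hat\theta$ exists uniquely, $r(\hat\theta)\le C\sqrt\gamma$, and
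\begin{equation}\label{eq:gram}
N|H|^2/C\le|\mathbf HZ|^2\le CN|H|^2\qquad\text{for all }H.
\end{equation}

Let $u=x\sqrt d$. By the isoperimetric inequality, with probability at least $1-e^{-u^2/2}$ there is $Z^0\in\mathcal A$ with $|Z-Z^0|\le u$. Apply $\hat\theta(Z^0)^{-1}$ to both arrays and call the results $Y$ and $Y^0$. Then $|Y-Y^0|\le2u$, and the MLE for $Y^0$ is $I$. Conjugating $H$ shows that (\ref{eq:gram}) holds for $Y^0$ with a larger constant. It then holds for $Y$, because $u\sqrt{d/N}\le x^{-4}$.

Take a symmetric $H$ with $|H|=1$. Along the curve of precision matrices $e^{s\mathbf H}$, the negative log-likelihood of $Y$ is, up to constants, the convex function
\[
\phi(s)=\ip{Y}{e^{s\mathbf H}Y}/N-sh_0.
\]
Since $\ip{Y^0}{\mathbf HY^0}=Nh_0$, we have $|\phi'(0)|\le Cu/\sqrt N$. For $|s|\le d^{-1/2}$ we have $\phi''(s)=|e^{s\mathbf H/2}\mathbf HY|^2/N\ge1/C$. Hence $\phi(s)>\phi(0)$ for $|s|\ge Cu/\sqrt N$, and the MLE for $Y$ exists within this distance of $I$. It is unique: by (\ref{eq:gram}) and conjugation, $\mathbf H(gY)\ne0$ for all $g\in\mathcal G$ and $H\ne0$, so $\phi$ is strictly convex on the corresponding curves through every point. Consequently $r(\hat\theta(Z))\le C\sqrt\gamma+Cu\sqrt{d/N}\le Cx\sqrt\gamma$.

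Now apply (H) with $s=\hat\theta$. As $r(\theta)\le r(\hat\theta)+r(\theta^{-1}\hat\theta)$, the event $r(\theta)>Cx\sqrt\gamma$ has probability at most $2e^{-x^2d/2}$. On $\{r_1\le1\}$ we have $e^{qr}\le e^{qd}$. Combining this with (\ref{eq:far}) proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:approx}}

\begin{proof}
By equivariance we may take $X=Z$. For $K=1$ we have $E_1=J_1$ and $\kappa_1=1$, and the claims follow from Section \ref{app:prelim}. Let $K\ge2$ and $x=d^b$, and let $\theta$ be a posterior draw. We will show that $\Ex e^{qr(\theta)}\le C$, and that with overwhelming probability
\begin{equation}\label{eq:goal}
\|\mathcal E_k^{\pm1}\|\le C,\qquad\|\mathcal E_k-J_kJ_k^T\|_2\le Cd^{-b}\sqrt\gamma .
\end{equation}

This suffices. Let $W=\Ex[e^{r(\theta)}|Z]$. Then $\|\mathcal E_k^{-1}\|\le W$, and $\|\mathcal E_k\|\le1/\Ex[e^{-r(\theta)}|Z]\le W$. So $\|E_k^{\pm1}\|^2\le W^3$, which gives existence and the moments. By (\ref{eq:gauss}) and (\ref{eq:goal}), up to errors of order $d^{-b}\sqrt\gamma$, the quantity $\tau(\log\mathcal E_k)$ equals $\log\omega$ for $k=1$ and $0$ for $k\ge2$. For $k\ge2$ we have used $p_k^2/N\le d^{-c/2}\sqrt\gamma$. By (U1), $\delta^0_k=\kappa_k\{1+O(d^{-b}\sqrt\gamma)\}\mathcal E_k$, and the proposition follows on taking Cholesky factors.

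Write $S_k(\Omega)=Z_{(k)}\Omega Z_{(k)}^T$. The conditional mean in (U2) is a Lipschitz function of $S_k(\Omega)/\nu_k$ on well-conditioned matrices, and it equals $(J_kJ_k^T)^{-1}$ at $\Omega=I$. Suppose that a set of \emph{typical} values of $\Omega$ has probability at least $1-Ce^{-x^2/C}$. By the Cauchy--Schwarz and Markov inequalities and the bound on $\Ex e^{2r}$, the other values contribute at most $Ce^{-x^2/C}$ to $\Ex[\Lambda_k^{-1}|Z]$, with overwhelming probability. So (\ref{eq:goal}) holds for mode $k$ if, with overwhelming probability, all typical $\Omega$ satisfy
\begin{equation}\label{eq:typical}
\|S_k(\Omega)-S_k\|=o(\nu_k),\qquad\|S_k(\Omega)-S_k\|_2\le C\nu_kd^{-b}\sqrt\gamma .
\end{equation}

\emph{Case 1: $p_2>d^{1-c/2}$.} Then $\gamma\le d^{-c/2}=x^{-10}$, so Lemma \ref{lem:contract} applies and bounds $\Ex e^{qr}$. Put $\epsilon=Cx\sqrt\gamma$, and call $\Omega$ typical if $\|\log\Sigma_j\|\le\epsilon$ for all $j\ne k$. Then $\|S_k(\Omega)-S_k\|\le C\nu_k\epsilon$.

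With probability at least $1-e^{-d^2}$, simultaneously for all symmetric $F_1,\ldots,F_K$ of operator norm at most one,
\[
\Bigl|\ip{Z}{Z\times\{F_1,\ldots,F_K,I_n\}}-N\prod_j\tau(F_j)\Bigr|\le CN\sqrt\gamma .
\]
Indeed, Bernstein's inequality gives this on a product of $1/(2K)$-nets of the unit balls, which has $e^{Cd^2}$ elements, and multilinearity extends it. Write $\Omega-I$ as a telescoping sum of Kronecker products, each having one factor of norm at most $C\epsilon$. Since $|\Sigma_j|=1$, we have $\tau(\Omega)=1+O(\epsilon^2)$. Taking the supremum over $F_k$ gives
\[
\tau(|S_k(\Omega)-S_k|)\le C\nu_k(\epsilon\sqrt\gamma+\epsilon^2)\le C\nu_k\epsilon^2.
\]
Together with the operator norm bound, this yields $\|S_k(\Omega)-S_k\|_2\le C\nu_k\epsilon^{3/2}\le C\nu_kx^{-1}\sqrt\gamma$. So (\ref{eq:typical}) holds for every $k$.

\emph{Case 2: $p_2\le d^{1-c/2}$.} Consider the subarray formed by the first $p_2$ indices of mode 1. Its largest dimension is $p_2$, and its number of entries divided by $p_2^2$ is $N/(dp_2)\ge d^c$. So Lemma \ref{lem:contract} applies to it, with radius
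\[
\epsilon=Cx\sqrt{dp_2/N}\le Cd^{-b}\sqrt\gamma .
\]
Its UMREE has error $r$ at most $C\log W'$, where $W'$ is the analogue of $W$. By the lemma and Markov's inequality, this error has bounded exponential moments and is at most $C\epsilon$ with probability $1-Ce^{-x^2/C}$.

Define an equivariant map $s$ on the full array by taking $\Psi_2,\ldots,\Psi_K$ from this estimator, and $\sigma\Psi_1$ equal to the Cholesky factor of the resulting matrix $S_1(\Omega)$. By (H), the posterior is proper, and $r'=\sum_{j\ge2}\|\log\Sigma_j\|$ is bounded by a sum of two variables, each distributed as the corresponding error of $s$. So $r'$ has bounded exponential moments, and $r'\le C\epsilon$ with probability $1-Ce^{-x^2/C}$. By (U2),
\[
\|\log\Lambda_1\|\le r'+\|\log(S_1/\nu_1)\|+\|\log(V^TV/\nu_1)\|,
\]
and $r\le r'+3\|\log\Lambda_1\|$. Hence $\Ex e^{qr}\le C$.

For $k=1$, call $\Omega$ typical if $r'\le C\epsilon$. Then $\|S_1(\Omega)-S_1\|\le C\nu_1\epsilon$, which gives (\ref{eq:typical}). For $k\ge2$, write $\Lambda_k^{-1}=|\Lambda_1|^{-1/d}\Sigma_k^{-1}$ and condition on the same $\Omega$. By (U2),
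\[
\Ex\bigl[|\Lambda_1|^{-1/d}\,\big|\,\Omega,Z\bigr]=\Ex|V|^{2/d}\big/|S_1(\Omega)|^{1/d}.
\]
By Jensen's inequality the numerator is $\prod_j(\nu_1-j+1)^{1/d}\{1+O(1/\nu_1)\}$. By (\ref{eq:gauss}), for typical $\Omega$ the ratio is $1+O(d^{-b}\sqrt\gamma)$. Atypical values are negligible as before, so $\|\mathcal E_k-I\|\le Cd^{-b}\sqrt\gamma$. The same bound holds for $\|J_k-I\|$ by (\ref{eq:gauss}). This proves (\ref{eq:goal}).
\end{proof}

\subsection{Proof of Proposition \ref{prop:margin}}

\begin{proof}
We first show that the mean of the UMREE is not rotation invariant. Let $F$ be the lower right $2\times2$ block of $E_1$, so that $\Sch(E_1E_1^T)=FF^T$. Replacing $\delta^0_1$ by $B_1\diag(1,\ldots,1,e^s,e^{-s})B_1^T$ gives another equivariant estimator. Its risk is smallest at $s=0$, so $\Ex[F_{11}^2+F_{21}^2]=\Ex F_{22}^2$. The matrix $\Gamma=\Ex[FF^T]$ therefore satisfies $\Gamma_{22}-\Gamma_{11}=2\Ex F_{21}^2$.

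The matrix $V_1^{-1}Z_{(1)}$ is independent of $V_1$. By equivariance, $E_1=V_1\Xi$ with $\Xi$ lower triangular and independent of $V_1$. Since $(V_1)_{d,d-1}$ is standard normal,
\[
\Ex F_{21}^2\ge\Ex\,\Xi_{d-1,d-1}^2=\Ex F_{11}^2/(\nu_1-d+2)\ge1/(C\nu_1),
\]
using Proposition \ref{prop:approx} in the last step. So the eigenvalues of $\Gamma$ differ by at least $1/(C\nu_1)$.

Factor $O\Psi_1=\Psi'O'$ with $\Psi'$ lower triangular with positive diagonal. Then $O'$ rotates the last two coordinates through an angle $\varphi$, and comparing rows shows that $|\sin\varphi|=\alpha(\Sigma)$. Standardize $\delta^0_1$ and $\delta^1_1$ by $(\sigma\Psi_1)^{-1}$ on both sides, and call the results $A^0$ and $A^1$. By equivariance, $A^0=\delta^0_1(Z)$ and $A^1=O'^T\delta^0_1(O'Z)O'$. Thus $\Ex\,\Sch(A^1)$ is $\Gamma$ rotated through $\varphi$, and
\begin{equation}\label{eq:gap}
\Ex\|\Sch(A^0)-\Sch(A^1)\|\ge\alpha(\Sigma)/(C\nu_1).
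\end{equation}

Let $\bar A=(A^0+A^1)/2$ and $H=\bar A^{-1/2}(A^0-\bar A)\bar A^{-1/2}$, so that $\|H\|<1$. Both $A^0$ and $A^1$ lie between $(1-\|H\|)\bar A$ and $(1+\|H\|)\bar A$. Hence the norm in (\ref{eq:gap}) is at most $2\|H\|\|\bar A\|$. In (\ref{eq:average}) we have $g_1=-\frac12\tau\{\log(I-H^2)\}\ge\|H\|^2/(2d)$ and $\tau(\bar A)\ge\|\bar A\|/d$. So averaging reduces $\ell$ by at least $\|H\|^2\|\bar A\|/(4d^2)$. By the Cauchy--Schwarz inequality,
\[
\Ex[\|H\|^2\|\bar A\|]\ge(\Ex[\|H\|\|\bar A\|])^2/\Ex\|\bar A\|\ge\alpha(\Sigma)^2/(C\nu_1^2).
\]
Since $\nu_1\le d^{1/c}$, the proposition follows.
\end{proof}

\subsection{Proof of Lemma \ref{lem:regular}}

\begin{proof}
We drop the index $k$. The quantities $\beta$ and $M$ do not change when $E$ is multiplied by a scalar. If $E$ were equal to $\sqrt\kappa J$, we would have
\[
P^0=\kappa D^{-1/2}V^TVD^{-1/2},\qquad Q^0=D/\kappa,
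\]
with corresponding values $\beta^0$ and $M^0$. By Proposition \ref{prop:approx} and (\ref{eq:gauss}), $\|P-P^0\|_2$ and $\|Q-Q^0\|_2/\nu$ are at most $Cd^{-b}\sqrt\gamma$, and (\ref{eq:r1}) and (\ref{eq:r2}) hold. Using (\ref{eq:beta}), it also follows that $\|\beta\|_F^2$ and $\tr M$ differ from $\|\beta^0\|_F^2$ and $\tr M^0$ by at most $Cd^{-b}\nu d^2$. Moreover
\[
\|\beta^0\|_F^2-\tr M^0=\sum_jm_j\sum_{i>j}\frac{(V^TV)_{ij}^2-(V^TV)_{ii}}{m_i}.
\]
Fix $j$ and condition on the columns of $V$ after the $j$th. The inner sum is then a centered quadratic form in the standard normal entries of column $j$. Its matrix has dimension less than $d$ and operator norm at most $\|J\|^2$. So with overwhelming probability every inner sum is at most $Cd^{3/4}$ in absolute value, and (\ref{eq:r3}) follows. For $k=1$ we have $\tr M^0\ge\nu d^2/C$. Hence $\|\beta^0\|_F^2\ge\nu d^2/C$, which gives $\|P_1-I\|_2\ge\sqrt\gamma/C$.

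With overwhelming probability $\|G_j\|\le3\sqrt d$ for all $j$, and then
\[
\|U_j-I\|\le3\sqrt{t_jd}\le3d^{b/4-1}\sqrt\gamma\le\sqrt{\gamma/d}.
\]
Perturbing mode $j$ replaces $E_j$ by $E_jU_j^{-1}$, leaves the other $E_k$ unchanged, and multiplies $Z$ along mode $j$ by $E_jU_j^{-1}E_j^{-1}$. So every $P_k$ and $Q_k/\nu_k$ changes by at most $C\sqrt{\gamma/d}$ in operator norm. In view of (\ref{eq:beta}), regularity is preserved with a larger constant.
\end{proof}

\subsection{Proof of Lemma \ref{lem:perturb}}

\begin{proof}
Use (\ref{eq:factor}) with $s$ the element of $\mathcal G$ corresponding to the UMREE. For fixed $U_k$, the map $X\mapsto X^{[k]}$ leaves $Y$ unchanged and multiplies $s$ on the right by $U_k^{-1}$. Both $\chi$ and $\Delta$ equal one at a matrix with unit diagonal, and $\chi\mu_l=\chi\Delta^{-1}\mu_r$. So the map preserves Lebesgue measure.

Drop the index $k$ from the matrices, and evaluate $E$, $P$, $Q$, $\beta$ and $M$ at $Z^{[k]}$. The original array is obtained by multiplying $Z^{[k]}$ along mode $k$ by $EUE^{-1}$. Hence
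\[
|Z|^2=\tr(PUQU^T)=|Z^{[k]}|^2+2\sqrt t\,\ip{G}{\beta}+t\ip{G}{MG}.
\]
The joint density of $(Z^{[k]},G)$ is a normalizing constant times $\exp\{-(|Z|^2+\|G\|_F^2)/2\}$. Completing the square in $G$ proves (a), because the other $G_j$ are independent of $(X,G_k)$.

Integrating out $G$ shows that the density of $Z^{[k]}$ relative to the standard normal distribution is
\[
|I+tM|^{-1/2}\exp\{t\ip{\beta}{(I+tM)^{-1}\beta}/2\}\le\exp\{t(\|\beta\|_F^2-\tr M)/2+t^2\,\tr(M^2)/4\}.
\]
At a regular array, the last exponent is at most $Cd^{-b/2}+Cd^{b-2}$. By Lemma \ref{lem:regular}, $Z^{[k]}$ is regular with overwhelming probability. This proves (b) for the perturbation of one mode. Applying it successively to the $K$ modes proves (b).
\end{proof}

\subsection{Proof of Proposition \ref{prop:test}}

\begin{proof}
Write $P_k$ for $P_k(Z')$, which equals $P_k(Z^{[k]})$. Evaluate $Q_k$, $\beta_k$ and $M_k$ at $Z^{[k]}$. Put $W_k=\Pi(A_k)D_k^{-1}$. This is a function of $X'$, and hence of $X^{[k]}$ and $(G_j)_{j\ne k}$. By Lemma \ref{lem:perturb}(a), with overwhelming probability
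\begin{equation}\label{eq:noise}
\bigl|\ip{W_k}{G_k}/\sqrt{t_k}+\ip{W_k}{(I+t_kM_k)^{-1}\beta_k}\bigr|\le d^{b/8}\|W_k\|_F/\sqrt{t_k}
\end{equation}
for all $k$. We work on the intersection of this event with that of Lemma \ref{lem:regular}. Writing $\ell_0=\ell(\delta^0(X))$, we have there
\begin{equation}\label{eq:l0}
\gamma/C\le\ell_0\le C\gamma,\qquad|\ell(\delta^0(X'))-\ell_0|\le Cd^{-1/2}\gamma,
\end{equation}
and
\begin{equation}\label{eq:lossA}
\ell(\bar\delta)=\sum_k\{\tau(A_kP_k)-\tau(\log A_k)-\tau(\log P_k)-1\}.
\end{equation}

\emph{Clipping does not increase the loss.} Let $a_i^0$ and $a_i$ be the eigenvalues before and after clipping, and let $\pi_i\in[1/C_0,C_0]$ be the diagonal entries of $P_k$ in their common eigenbasis. If $a_i^0>a_i$ then $a_i\pi_i\ge\lambda$, and if $a_i^0<a_i$ then $a_i\pi_i\le\lambda$. Therefore
\[
\sum_i(a_i^0-a_i)\pi_i\ge\sum_ia_i\pi_i\log(a_i^0/a_i)\ge\lambda\sum_i\log(a_i^0/a_i)=0.
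\]
So $\ell(\bar\delta)\le\ell(\delta(X'))$.

\emph{The first condition in (\ref{eq:accept}).} By Hadamard's inequality, the $k$th term of (\ref{eq:lossA}) is at least $p_k^{-1}\sum_ih(a_i\pi_i)$. Suppose that $\ell(\bar\delta)\le\ell_0$. Then some $a_i$ lies in $[1/C,C]$, and because $A_k$ has been clipped, all of them do. Hence $p_k^{-1}\sum_i\log^2(a_i\pi_i)\le C\gamma$. Also $p_k^{-1}\sum_i\log^2\pi_i\le C\gamma$ by (\ref{eq:r1}). So the first condition holds if $C_1$ is large enough. We fix such a $C_1$.

\emph{The accuracy of $T$.} Suppose that the first condition holds. Then $\|A_k^{\pm1}\|\le C$ and $\|A_k-I\|_2\le C\sqrt\gamma$, so $\|W_k\|_F\le C\sqrt{p_k\gamma}/\nu_k$. The right side of (\ref{eq:noise}) is then at most $Cd^{-b/8}p_k\gamma$. By (\ref{eq:beta}) and $\|t_kM_k\|\le Cd^{b/2-2}$, deleting the factor $(I+t_kM_k)^{-1}$ costs less than this. By (\ref{eq:r2}),
\[
\kappa_k\ip{W_k}{\beta_k}=\sum_{i>j}(A_k)_{ij}(P_k)_{ij}+\kappa_k\ip{W_k}{P_k(Q_k-D_k/\kappa_k)}
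=\sum_{i>j}(A_k)_{ij}(P_k)_{ij}+O(d^{-b}p_k\gamma),
\]
and
\[
\tau\{(A_k-I)P_k\}=\kappa_k\tau(A_k-I)+\frac2{p_k}\sum_{i>j}(A_k)_{ij}(P_k)_{ij}+O(d^{-b}\gamma).
\]
Comparing the definition of $T$ with (\ref{eq:lossA}), and using (\ref{eq:l0}), we obtain
\[
|T-\{\ell(\bar\delta)-\ell_0\}|\le Cd^{-b/8}\gamma\le d^{-b/16}\gamma .
\]

If the candidate is accepted, then $\ell(\bar\delta)\le\ell_0$ and $\ell(\bar\delta)\le\ell(\delta(X'))$, which gives both (a) and (b). If it is rejected, (a) is trivial. For (b), the third condition in (\ref{eq:accept}) holds by (\ref{eq:alpha}), so one of the first two fails. In either case
\[
\ell(\delta(X'))\ge\ell(\bar\delta)\ge\ell_0-2d^{-b/16}\gamma\ge(1-Cd^{-b/16})\ell_0 .
\]
Together with $\ell_0\le C\gamma$, this gives (b).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and its corollaries}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The loss $\ell_0$ has bounded moments by Proposition \ref{prop:approx}. So (\ref{eq:l0}) shows that $R_*$ is of order $p\gamma=d^2/n$.

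We have $U_k^{-1}=\sum_{j<p_k}(-\sqrt{t_k}G_k)^j$. For $j\le qd$ and $d$ large, $\Ex\|\sqrt{t_k}G_k\|^j\le(Ct_kd)^{j/2}\le1$. So $\|U_k^{\pm1}\|$ and $\|P_k(Z')^{\pm1}\|$ have $q$th moments at most $d^C$. An accepted candidate has $\|A_k^{\pm1}\|\le C$. By (\ref{eq:lossA}), it follows that
\begin{equation}\label{eq:second}
\Ex L(\Sigma,\tilde\delta)^2\le d^C\qquad\text{for all }\Sigma.
\end{equation}

Let $\mathcal B$ be the complement of the event in Proposition \ref{prop:test}, and let $\mathcal C$ be the event that the candidate is accepted. By (\ref{eq:alpha}), on $\mathcal C$ we have ${\rm cond}(P_1(Z'))\ge w/\alpha(\Sigma)$. Markov's inequality gives $\Pr(\mathcal C)\le d^C\{\alpha(\Sigma)/w\}^8$. The loss of $\tilde\delta$ can exceed that of the UMREE only on $\mathcal B\cap\mathcal C$. By H\"older's inequality and (\ref{eq:second}),
\[
R(\Sigma,\tilde\delta)-R_*\le d^C\Pr(\mathcal B)^{1/4}\Pr(\mathcal C)^{1/4}\le d^C\exp(-d^{b/4}/C)\,w^{-2}\alpha(\Sigma)^2 .
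\]
By (\ref{eq:average}) and Proposition \ref{prop:margin},
\[
R(\Sigma,\delta^*)-R_*\le\alpha(\Sigma)^2\bigl\{d^Cw^{-2}\exp(-d^{b/4}/C)-wd^{-C}\bigr\}.
\]
Since $w=\exp(-d^{b/8})$, the term in braces is negative for $d\ge d_0$, where $d_0$ depends on neither $\Sigma$ nor $\delta$. This proves (a).

Now let $\alpha(\Sigma)\ge\exp(-d^a)$. By Proposition \ref{prop:test}(b) and (\ref{eq:second}),
\[
R(\Sigma,\delta^*)\le(1+Cd^{-b/16})\,\Ex\bigl[\min\{L(\Sigma,\delta(X')),CR_*\}\bigr]+d^C\Pr(\mathcal B)^{1/2}+wR_* .
\]
Lemma \ref{lem:perturb}(b) allows $X'$ to be replaced by $X$. With $a=b/20$, this proves (b).
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:orth} and \ref{cor:lw}]
Apply independent uniformly distributed orthogonal matrices to the modes of $X$, compute $\delta^*$, transform back, and take the normalized average. The result is orthogonally equivariant. By (\ref{eq:average}), its risk at $\Sigma$ is at most the average of the risk of $\delta^*$ over the orbit of $\Sigma$. On that orbit $\alpha\ge1/{\rm cond}(\Sigma_1)$, and the distribution of the loss of $\delta$ is constant. This proves Corollary \ref{cor:orth}. Corollary \ref{cor:lw} follows from Theorem \ref{thm:main}(b) and bounded convergence, because $R_*/p$ is bounded.
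\end{proof}

\end{document}
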